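\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\setlist{itemsep=1pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}[1]{\langle #1\rangle}

\title{Persistence for additive functionals of general Markov processes}
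\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\zeta_t=\int_0^tf(X_s)\,\dd s$, where $X$ is a Markov process. We prove that $\bbP(\sup_{s\le t}\zeta_s<z)\sim\cV(z)\varsigma(t)t^{-\theta}$, with $\varsigma$ slowly varying, for processes with jumps and for functions $f$ with any sign pattern. If $X$ has a recurrent point, the state space is arbitrary and the only hypothesis on $(X,f)$ is a scaling limit for the excursions. Then either $\theta$ is given by the root of an explicit equation, or the probability is at most $t^{-\beta+o(1)}$, where $\beta$ is the index of the local time. The exponent equals the product $\beta\rho$ of Berger, B\'ethencourt and Tardif exactly when large excursions do not overshoot, and it is strictly larger otherwise. A second theorem needs no recurrent point. It transfers the exponent from a self-similar scaling limit to $(X,\zeta)$, and also gives a harmonic function and a conditional limit law. We use it to solve the problem, raised by the same authors, of asymptotically stable processes with two-sided jumps, for $f$ regularly varying with any positive index.

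\smallskip\noindent
\textit{MSC2020:} 60J55; 60J25; 60G51; 60G18.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The persistence problem for additive functionals}

Let $X$ be a Markov process and $f$ a real function on its state space. Set
\[
\zeta_t=\int_0^tf(X_s)\,\dd s,\qquad T_z=\inf\{t\ge0:\ \zeta_t\ge z\},\quad z>0 .
\]
By analogy with fluctuation theory for L\'evy processes, one expects that
\begin{equation}\label{eq:goal}
\bbP(T_z>t)\sim\cV(z)\,\varsigma(t)\,t^{-\theta}\qquad\text{as }t\to\infty,
\end{equation}
where $\varsigma$ is slowly varying and the exponent $\theta$ depends only on the large-scale behavior of $X$ and $f$. The difficulty is that $\zeta$ is not Markovian. Moreover, an invariance principle gives no direct information on an event whose probability tends to zero. We refer to \cite{AS,BMS} for surveys.

\subsection{Previous work and contribution of this article}

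\paragraph*{Integrated walks and stable processes.}
For $f(x)=x$ the exponent is $1/4$ for Brownian motion \cite{McKean} and for centered walks with finite variance \cite{Sinai,DDG}. Denisov and Wachtel \cite{DW} obtained sharp asymptotics under a moment of order $2+\delta$. For a strictly $\alpha$-stable process with positivity parameter $\varrho$, Profeta and Simon \cite{PS} found $\theta=\varrho/(1+\alpha(1-\varrho))$.

\paragraph*{Processes that cannot jump across zero.}
Homogeneous functionals of Brownian motion and of skew Bessel processes were treated by Isozaki and Kotani \cite{IK} and by Profeta \cite{Profeta}. The closest work to ours is that of Berger, B\'ethencourt and Tardif \cite{BBT}. They prove \eqref{eq:goal} for a large class of real-valued recurrent processes, with $\theta=\beta\rho$. Here $\beta$ is the index of the local time at $0$, and $\rho$ is the asymptotic positivity parameter of $\zeta$ read at the inverse local time. Their Wiener--Hopf argument requires $\zeta$ to be monotone during each excursion. They therefore assume that $f(x)$ has the sign of $x$ and that $X$ cannot change sign without hitting $0$. In \cite[\S3.3]{BBT} they ask what happens without the latter assumption, and they single out asymptotically stable processes as an important open case.

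\paragraph*{Jumps and other state spaces.}
Simon \cite{Simon} considered $f(x)=\mathrm{sgn}(x)|x|^\gamma$ and exactly stable processes with $\alpha>1$. He obtained an upper bound, and showed that it gives the exponent $(\alpha-1)/2\alpha$ when there are no negative jumps. On general state spaces, Grama, Lauvergnat and Le Page \cite{GLL} proved $n^{-1/2}$ asymptotics under a spectral gap and moment conditions. Related universality results for exit times from cones are \cite{DZ}, for Markov chains attracted to Brownian motion, and \cite{CDPW}, for walks in the normal domain of attraction of an isotropic stable law.

\paragraph*{Contribution.}
We remove both structural assumptions of \cite{BBT}.
\begin{itemize}
\item Theorem~\ref{thm:rec} concerns a process with a recurrent point, on any state space, and any $f$. It gives \eqref{eq:goal} together with an explicit equation for $\theta$. In general $\theta$ is not $\beta\rho$. We exhibit a symmetric, reversible, positive recurrent process on $\bbR$ whose exponent can take any value in $(\frac12,1)$.
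\item Theorem~\ref{thm:gen} needs neither recurrence nor independent increments. It deduces \eqref{eq:goal} from an invariance principle with no rate of convergence.
\item Theorem~\ref{thm:stable} settles the asymptotically stable case for every $\alpha\in(0,2]$, with two-sided jumps allowed, when $f$ is regularly varying with positive index.
\end{itemize}

\section{Main results}

\subsection{Setting and notation}

Throughout, $X$ is a c\`adl\`ag strong Markov process in a metric space, and $f$ is measurable with $\int_0^t|f(X_s)|\dd s<\infty$ a.s. A strictly $\alpha$-stable process $Z^0$ with positivity parameter $\rho\in(0,1)$ is normalized by
\[
\bbE[\e^{i\lambda Z^0_1}]=\exp\big(-|\lambda|^\alpha \e^{-i\pi\alpha(\rho-1/2)\mathrm{sgn}\lambda}\big).
\]
For $\alpha<2$ its L\'evy density on $(0,\infty)$ is $\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha\rho)\,y^{-1-\alpha}$. The letter $C$ denotes a finite constant that may change from line to line.

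\subsection{Main results I: processes with a recurrent point}

Suppose that a point $o$ is regular for itself and recurrent, and start $X$ at $o$. Let $\tau$ be the inverse local time at $o$, let $\Phi$ be its Laplace exponent, and let $\nn$ be the excursion measure. For an excursion $\epsilon$ of length $\ell$, put
\[
\fF=\int_0^\ell f(\epsilon_s)\dd s,\qquad \fM=\sup_{u\le\ell}\int_0^uf(\epsilon_s)\dd s\ \ge\ \fF^+ .
\]
Set $Z_t=\zeta_{\tau_t}$ and $S_t=\sup_{s\le\tau_t}\zeta_s$. Let $e=e(q)$ be an independent exponential time of parameter $q$, let $g_e$ be the last visit to $o$ before $e$, and set $\fM^*_q=\sup_{g_e\le s\le e}(\zeta_s-\zeta_{g_e})$.

\begin{assumption}\label{as:rec}
There are $\alpha\in(0,2]$, $\beta\in(0,1]$, $\rho\in(0,1)$, and functions $b,c$ regularly varying at infinity with indices $1/\beta$ and $1/\alpha$, such that the following hold as $t\to\infty$.
\begin{enumerate}[label=(\roman*)]
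\item $(\tau_t/b(t),Z_t/c(t))$ converges in law to $(\tau^0_1,Z^0_1)$. Here $\tau^0$ is a $\beta$-stable subordinator (a positive drift if $\beta=1$), and $Z^0$ is strictly $\alpha$-stable with positivity parameter $\rho$.
\item The measures $t\,\nn\big((\ell/b(t),\fF/c(t),\fM/c(t))\in\cdot\big)$ converge to a measure $\Lambda(\dd r,\dd y,\dd m)$, against bounded continuous functions vanishing near the origin. The measure $\Lambda$ is finite outside each neighborhood of the origin.
\item $\fM^*_{1/b(t)}/c(t)$ converges in law.
\end{enumerate}
\end{assumption}

The exponent is governed by the equation
\begin{equation}\label{eq:root}
\frac{\Gamma(1+p)\,\Gamma(\alpha-p)}{\pi}\,\sin\big(\pi(p-\alpha\rho)\big)=\int(1-y)^p\,\ind_{\{y<1\le m\}}\,\dd\Lambda,\qquad 0<p<\alpha .
\end{equation}

\begin{theorem}\label{thm:rec}
Under Assumption~\ref{as:rec}, equation \eqref{eq:root} has at most one root.
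\begin{enumerate}[label=(\roman*)]
\item If it has a root $p$, there is a slowly varying function $\varsigma$ such that, for all $z>0$,
\[
\bbP(T_z>t)=\big(\cV(z)+o(1)\big)\,\varsigma(t)\,t^{-\theta},\qquad \theta=\beta p/\alpha .
\]
The function $\cV$ is non-decreasing, positive for large $z$, and regularly varying with index $p$. It satisfies $\cV(z)=\bbE[\cV(z-Z_t);S_t<z]$.
\item If $m=y^+$ $\Lambda$-a.e., the root is $\alpha\rho$, so that $\theta=\beta\rho$. Otherwise a root must be strictly larger than $\alpha\rho$. A root exists whenever $\Lambda(y<0,\,m=0)>0$.
\item If there is no root, then $\bbP(T_z>t)\le t^{-\beta+o(1)}$ for all $z>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:auto}
Under the hypotheses of \cite[Thm.~2.4]{BBT} one has $\fM=\fF^+$ and Assumption~\ref{as:rec} holds, so we recover the exponent found there. Part (iii) of the assumption is automatic, with limit $0$, if $\beta=1$ or if $\Lambda(m>0)=0$. Indeed $\bbP(\fM^*_q>x)\le\nn(1-\e^{-q\ell};\fM>x)/\Phi(q)$, and $t\Phi(1/b(t))$ has a positive limit.
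\end{remark}

\subsection{Main results II: processes with a self-similar limit}

Let $E\subset\bbR^d$ be a Borel set containing $0$. The case $d=0$, where $E$ is a single point, is allowed. A \emph{Markov triple} on $E$ is a process $(X_t,Z_t,S_t)$ in $E\times\bbR\times\bbR_+$, started from $(x,0,0)$ under $\bbP_x$, such that $S_t\ge Z_t$ and
\[
(X_{s+t},Z_{s+t},S_{s+t})\overset{d}{=}\big(X'_t,\ Z_s+Z'_t,\ \max(S_s,Z_s+S'_t)\big).
\]
Here, given $(X_s,Z_s,S_s)$, the primed process has law $\bbP_{X_s}$. The main example is $(X_t,\zeta_t,\sup_{s\le t}\zeta_s)$. The pair $(Z,S)$ of the previous subsection is an example with $d=0$. A triple defines a sub-Markov semigroup on $\bbY=E\times(0,\infty)$:
\[
P_tF(x,z)=\bbE_x[F(X_t,z-Z_t);\,S_t<z].
\]

Let $a,c$ be regularly varying at infinity, with indices $H,H'>0$. Set
\[
D_t(x,z)=\big(x/a(t),\,z/c(t)\big),\qquad D^0_t(x,z)=\big(x/t^H,\,z/t^{H'}\big),\qquad \ga{(x,z)}=|x|^{1/H}+|z|^{1/H'} .
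\]
We also fix a Markov triple $(X^0,Z^0,S^0)$ on $\bbR^d$ which is self-similar with exponents $(H,H',H')$. Its semigroup $P^0_t$ acts on $\bbY^0=\bbR^d\times(0,\infty)$.

\begin{assumption}\label{as:gen}
\leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item \emph{Invariance principle.} For all $x\in\bbR^d$, $\mathrm{dist}(x,E/a(t))\to0$. If $t_n\to\infty$ and $x_n/a(t_n)\to x$, then $(X_{t_n}/a(t_n),Z_{t_n}/c(t_n),S_{t_n}/c(t_n))$ under $\bbP_{x_n}$ converges in law to $(X^0_1,Z^0_1,S^0_1)$ under $\bbP_x$.
\item \emph{Moments.} For some $\eta>0$, we have $\bbE_x[\ga{D_t(X_t,Z_t)}^\eta]\le C(1+\ga{D_t(x,0)}^\eta)$ for all $x\in E$ and $t\ge1$.
\item \emph{Mixing of $X$.} For every $K$,
\[
\lim_{\delta\to0}\limsup_{t\to\infty}\ \sup_{|x|\le Ka(t),\ |x-x'|\le\delta a(t)}\big\|\bbP_x(X_t\in\cdot)-\bbP_{x'}(X_t\in\cdot)\big\|_{TV}=0 .
\]
\item \emph{Non-degenerate limit.} Under each $\bbP_x$, the conditional law of $Z^0_1$ given $X^0_1$ has no atoms. For each $y\in\bbY^0$, the measure $P^0_1(y,\cdot)$ charges every non-empty open subset of $\bbY^0$. As $r\to0$, $(Z^0_r,S^0_r)\to0$ in probability, locally uniformly in $x$.
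\item \emph{Enough moments.} For some $\theta_0\in(0,\eta)$ and some $(x,z)\in\bbY^0$,
\[
\limsup_{t\to\infty}\bbE_x\big[t^{\theta_0}+|Z^0_t|^{\theta_0/H'};\,S^0_t<z\big]>0 .
\]
\end{enumerate}
\end{assumption}

Condition (A5) holds as soon as the persistence probability of the limit is at least $t^{-\theta_0}$ for large $t$. Its role is to exclude survival by one early, very large jump.

\begin{theorem}\label{thm:gen}
Under Assumption~\ref{as:gen}, there are $\theta\in(0,\eta)$ and a positive continuous function $h$ such that $\bbP_x(S^0_t<z)\sim h(x,z)t^{-\theta}$. There are also a probability measure $\nu$ on $\bbY^0$, depending only on the limit triple, a slowly varying function $\varsigma$, and a function $\cV:\bbY\to\bbR_+$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $(x,z)\in\bbY$, $\ \bbP_x(S_t<z)=(\cV(x,z)+o(1))\,\varsigma(t)\,t^{-\theta}$.
\item We have $P_t\cV=\cV$. For each $x$, the function $\cV(x,\cdot)$ is non-decreasing, positive for large $z$, and regularly varying with index $\theta/H'$. The equivalence $\bbP_x(S_t<z)\sim\cV(x,z)\varsigma(t)t^{-\theta}$ also holds as $z\to\infty$ with $z/c(t)\to0$.
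\item For every bounded continuous $g$,
\[
\bbE_x\big[g(D_t(X_t,z-Z_t));\,S_t<z\big]=\big(\cV(x,z)\nu(g)+o(1)\big)\,\varsigma(t)\,t^{-\theta}.
\]
Thus $\nu$ is the limit law of the rescaled process conditioned to survive, whenever $\cV(x,z)>0$.
\end{enumerate}
\end{theorem}

\subsection{Main results III: asymptotically stable processes}

Let $X^0$ be strictly $\alpha$-stable, with $\alpha\in(0,2]$ and positivity parameter $\varrho\in(0,1)$. Let $a$ be regularly varying with index $1/\alpha$. We call a Markov process $X$ on $E\subset\bbR$ \emph{asymptotically stable} if the following three conditions hold.
\begin{itemize}
\item The sets $E/a(t)$ become dense in $\bbR$. Under $\bbP_{x_n}$, the process $(X_{st_n}/a(t_n))_{s\ge0}$ converges to $x+X^0$ in the Skorokhod topology whenever $t_n\to\infty$ and $x_n/a(t_n)\to x$.
\item For each $r\in(0,\alpha)$, $\ \bbE_x[\sup_{s\le t}|X_s|^r]\le C_r(a(t)^r+|x|^r)$ for $t\ge1$.
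\item Condition (A3) holds.
\end{itemize}

\begin{theorem}\label{thm:stable}
Let $X$ be asymptotically stable. Let $f$ be locally bounded, with $f(x)\sim c_+f_0(x)$ and $f(-x)\sim-c_-f_0(x)$ as $x\to+\infty$. Here $c_\pm>0$, and $f_0>0$ is regularly varying with index $\gamma>0$. Then all the conclusions of Theorem~\ref{thm:gen} hold for $(X_t,\zeta_t,\sup_{s\le t}\zeta_s)$, with $c(t)=tf_0(a(t))$. In particular
\[
\bbP_x(T_z>t)=(\cV(x,z)+o(1))\,\varsigma(t)\,t^{-\theta},
\]
where $\theta\in(0,\varrho]$ depends only on $(\alpha,\varrho,\gamma,c_+/c_-)$.

This applies to every L\'evy process such that $X_t/a(t)$ converges in law to $X^0_1$, provided that either $X$ is an irreducible walk on $\mathbb Z$, or some $X_t$ has a non-zero absolutely continuous component.
\end{theorem}

Every known exponent of a homogeneous stable functional with $\gamma>0$ is therefore universal. This covers the values in \cite{IK}, \cite{Simon} and \cite{PS}.

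\subsection{Examples}\label{sec:ex}

\paragraph*{Finite variance.}
Suppose that $X$ has a regular recurrent point and that $\Phi$ is regularly varying at $0$ with index $\beta\in(0,1]$. Suppose also that $\bbE[Z_1]=0$, that $\sigma^2=\bbE[Z_1^2]\in(0,\infty)$, and that $\nn(\fM>x)=o(x^{-2})$. Then Assumption~\ref{as:rec} holds with $c(t)^2=\sigma^2t/2$ and $\Lambda(m>0)=0$. The joint convergence in (i) follows from \cite[Lem.~B.4]{BBT}. Hence $\theta=\beta/2$, whatever the state space, the jumps and the signs of $f$.

The condition on $\fM$ cannot be dropped. If $X$ is positive recurrent and $\nn(\fM>x)\sim\frac12\mu\sigma^2x^{-2}$, then \eqref{eq:root} reads $p(p-1)=\mu$. So $\theta=\frac14(1+\sqrt{1+4\mu})$ for $\mu<2$.

\paragraph*{A reversible process that jumps across zero.}
Let $X$ leave $0$ at rate $1$ and jump to a symmetric variable $\xi\ne0$ with $\bbP(|\xi|>x)\sim x^{-\alpha}$, where $\alpha\in(0,2)$. From $x\ne0$, let it jump to $-x$ at rate $\omega>0$ and to $0$ at rate $1$. Take $f(x)=x$. The process is symmetric and positive recurrent, so $\beta=1$ and $\rho=\frac12$. Nevertheless
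\begin{equation}\label{eq:flip}
\theta=\frac12+\frac1{\pi\alpha}\arcsin\Big(r\sin\frac{\pi\alpha}2\Big),\qquad r=\frac{k-1}{k+1},\quad k=\sqrt{1+2\omega}.
\end{equation}

Indeed, during an excursion $\zeta$ is $|\xi|$ times a telegraph process with unit speed and a fair initial direction, killed at rate $1$. Let $F$ and $M$ be the final value and the maximum of this telegraph process. Started upwards, it climbs by $m$ with probability $\e^{-km}$. Started downwards, it returns to its initial level with probability $r$. A first-step analysis gives $k=1+\omega(1-r)$ and $r=\omega/(1+\omega+k)$, whence the values in \eqref{eq:flip}. Started upwards, it ends above its initial level with probability $1/(1+r)$. By the strong Markov property, $F$ has density $g(y)=\frac k2\e^{-k|y|}$, and
\[
\bbP(M\ge m,\ F\in\dd y)=r\,g(2m-y)\,\dd y\qquad\text{for }y<m,\ m>0 .
\]
This reflection identity is preserved by multiplication by $|\xi|$. Since $(F,M)$ has moments of all orders, Breiman's lemma gives Assumption~\ref{as:rec}(i)--(ii), with
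\[
\Lambda(m\ge1,\ \dd y)=r\,\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)\,(2-y)^{-1-\alpha}\,\dd y\qquad\text{for }y<1.
\]
Part (iii) holds by Remark~\ref{rem:auto}. Evaluating a beta integral turns \eqref{eq:root} into $\sin(\pi(p-\alpha/2))=r\sin(\pi\alpha/2)$, which proves \eqref{eq:flip}.

For $\alpha\le1$, the exponent sweeps $(\frac12,1)$ as $\omega$ varies, although $\bbP(\zeta_t\ge0)\to\frac12$. So the Spitzer-type criterion of \cite[Thm.~2.1]{BBT} is false for processes that jump across zero.

\section{Ideas of the proof and further comments}

\subsection{Ideas of the proof}

We look at the survival probability $P_t1$ at an intermediate scale $s$, with $1\ll s\ll t$. The central claim is that it is then proportional to $h\circ D_s$, up to a relative error that tends to $0$ \emph{uniformly in $t$}. The errors made at successive scales need not be summable. They change the constant of proportionality, which is the origin of $\varsigma$, but they do not change the shape.

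Passing from scale $Rs$ to scale $s$ is approximately a fixed positive operator $K_R$. We prove a Perron--Frobenius theorem for it. No smoothing of the pair $(X,Z)$ is available. Compactness comes instead from the fact that survival probabilities are monotone in the height of the barrier.

When there is a recurrent point, we apply this on the local time scale. There the limit is a stable process which is also killed by the maxima of the excursions. Its harmonic function is a power $z^p$, and this gives \eqref{eq:root}.

\subsection{Comparison with the literature}

The excursion framework and the use of an exponential time come from \cite{BBT}. The Wiener--Hopf factorization, on which that paper rests, is not used here.

The idea of combining an invariance principle with repulsion from the boundary is due to Denisov and Wachtel \cite{DW}. Their method corrects the harmonic function of the limit through quantitative estimates, whereas we need neither a rate nor any smoothness of $h$. Our iteration over scales is in the spirit of the compactness method of Avellaneda and Lin \cite{AL}. Section~\ref{sec:PF} adapts Bonsall's construction of eigenvectors in cones \cite{Bonsall}, together with Lyapunov arguments that are standard for quasi-stationary distributions \cite{CV}. Recording the extremes of collapsed excursions in a scaling limit is an idea developed in \cite[Ch.~15]{Whitt}.

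\subsection{What is not covered}

In case (iii) of Theorem~\ref{thm:rec} we give only an upper bound. We expect that the exponent then depends on rare excursions which are invisible in the limit. Theorem~\ref{thm:stable} identifies $\theta$ with the exponent of the homogeneous stable functional, but it does not evaluate this number in general. It also leaves out $\gamma\le0$.

\subsection{Organization of the rest of the paper}

Section~\ref{sec:tools} contains the tightness and compactness estimates, and Section~\ref{sec:PF} studies the limit triple. Theorems~\ref{thm:gen}, \ref{thm:rec} and~\ref{thm:stable} are proved in Sections~\ref{sec:gen}, \ref{sec:rec} and~\ref{sec:stable} respectively.

\section{Tightness and compactness}\label{sec:tools}

In this section and the next we assume (A1)--(A4) and fix $\kappa\in(0,\eta)$. Put
\[
W(y)=1+\ga y^\kappa,\qquad W_s=W\circ D_s,\qquad W^B_s=(W\ind_{B^c})\circ D_s,\qquad \|F\|_s=\sup_{\bbY}|F|/W_s .
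\]
Let $\cC$ be the cone of non-negative measurable functions that are non-decreasing in $z$. It contains $W$ and is preserved by $P_t$. By regular variation, as $s\to\infty$,
\begin{equation}\label{eq:rv}
\ga{D_sy}=(r+o(1))\ga{D_{rs}y},\quad\text{uniformly in $y$ and locally uniformly in $r>0$.}
\end{equation}

Let $s_n\to\infty$. We say that $F_n$ \emph{converges to $g$ at $y\in\bbY^0$, at scale $s_n$}, if $F_n(y_n)\to g(y)$ whenever $D_{s_n}y_n\to y$. If this holds at every $y$, then $g$ is continuous and the convergence is uniform on compact subsets of $\bbY^0$.

The limit triple itself satisfies (A1)--(A4), with $D_t=D_t^0$. Indeed, (A1) follows from a diagonal argument, (A2) from Fatou's lemma, and (A3) from the lower semicontinuity of total variation. The three lemmas below therefore apply to the limit too, and for all $s$ by self-similarity.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
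\item There is a constant $C$ such that, for each $r>0$, all large $s$ and all $y=(x,z)\in\bbY$,
\[
\bbE_x\big[W_s(X_{rs},z-Z_{rs})^{\eta/\kappa}\big]^{\kappa/\eta}\le C(1+r^\kappa)\,W_s(y).
\]
The threshold for $s$ is locally uniform in $r$.
\item Let $r_n\to r>0$ and $\sup_n\|F_n\|_{s_n}<\infty$. Suppose that, at scale $s_n$, $F_n$ converges to a Borel function $g$ outside a Borel set $N$ whose sections $\{z:(x,z)\in N\}$ are countable. Then $P_{r_ns_n}F_n$ converges to $P^0_rg$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from (A2) at time $rs$ and from \eqref{eq:rv}.

For (ii), we first show that $S^0_r$ has no atom at $z>0$. For $r'<r$, the Markov property gives
\[
\bbP_x(S^0_r=z)\le\bbP_x(S^0_{r'}\ge z)+\bbP_x(Z^0_{r'}+S'_{r-r'}=z).
\]
The last term vanishes because, given $X^0_{r'}$, the variable $Z^0_{r'}$ is non-atomic and independent of $S'$. The first term tends to $0$ with $r'$. Next, (A4) shows that $(X^0_r,z-Z^0_r)\notin N$ a.s. We conclude from (A1), Skorokhod's representation, and the uniform integrability provided by (i).
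\end{proof}

\begin{lemma}\label{lem:tight}
There is a constant $C_0$ with the following property. For each $R\ge2$ there is a compact set $B_R\subset\bbY^0$ such that, for all large $s$,
\begin{equation}\label{eq:tight}
P_{(R-1)s}W_{Rs}^{B_R}\le C_0R^{-\kappa}W_s .
\end{equation}
Consequently, for every $F$,
\begin{equation}\label{eq:LY}
\|P_{(R-1)s}F\|_s\le C_0R^{-\kappa}\|F\|_{Rs}+\sup_{D_{Rs}^{-1}B_R}|F| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $P_{(R-1)s}W_{Rs}\le CW_{Rs}$, with $C$ independent of $R$. Together with \eqref{eq:rv}, this gives
\begin{equation}\label{eq:far}
P_{(R-1)s}W_{Rs}(y)\le C_0R^{-\kappa}W_s(y)\qquad\text{if }\ga{D_{Rs}y}\ge1,
\end{equation}
for some $C_0\ge1$.

Now let $\ga{D_{Rs}y}\le1$ and take $B_R=\{(x',z'):\ga{(x',z')}\le K,\ z'\ge\delta\}$. The endpoints with gauge larger than $K$ contribute at most $CK^{\kappa-\eta}$ to the left side of \eqref{eq:tight}. The other endpoints contribute at most
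\[
(1+K^\kappa)\,\bbP_x\big(|z-Z_{(R-1)s}|\le\delta c(Rs)\big).
\]
This probability tends to $0$ uniformly in $y$ as $\delta\to0$ and $s\to\infty$. Otherwise (A1) and a compactness argument would produce an atom of $Z^0_{1-1/R}$. We choose $K$, and then $\delta$, so that the sum of the two contributions is at most $R^{-\kappa}$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $s_n\to\infty$, $r>0$, and $F_n\in\cC$ with $\sup_n\|F_n\|_{s_n}<\infty$. Along a subsequence, $P_{rs_n}F_n$ converges at every point, at scale $s_n$, to a continuous function of $\cC$.
\end{lemma}

\begin{proof}
We use rescaled coordinates: space is rescaled by $D_{s_n}$ and time by $s_n$. Let $G_n=P_{r/2}F_n$. We claim that for all $K$ and $\eps\in(0,1)$ there is $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:levy}
G_n(x,z)\le G_n(x',z+2\eps)+\eps\qquad\text{if }|x|,|x'|,z\le K\text{ and }|x-x'|\le\delta .
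\end{equation}

Write $G_n=P_{r'}\tilde G_n$, where $r'<r/4$ and $\tilde G_n=P_{r/2-r'}F_n$. Then $\tilde G_n\in\cC$ and $\tilde G_n\le CW$. Set
\[
A=\{|Z_{r'}|\le\eps,\ S_{r'}\le\eps,\ |X_{r'}|\le K'\},\qquad \Psi_n(\cdot)=\tilde G_n(\cdot,z+\eps)\ind_{\{|\cdot|\le K'\}} .
\]
On $A^c$ we use H\"older's inequality and Lemma~\ref{lem:basic}(i). On $A$ we use monotonicity in $z$. This gives
\begin{align*}
G_n(x,z)&\le\bbE_x[\Psi_n(X_{r'})]+C\,\bbP_x(A^c)^{1-\kappa/\eta},\\
\bbE_{x'}[\Psi_n(X_{r'})]&\le G_n(x',z+2\eps)+C\,\bbP_{x'}(A^c)^{1-\kappa/\eta},
\end{align*}
where $C$ does not depend on $r'$ or $K'$. By (A1), (A2) and (A4), both error terms are below $\eps/3$ for large $n$, once $r'$ is small and $K'$ is large. The functions $\Psi_n$ are uniformly bounded. So (A3) provides $\delta$ such that the two expectations differ by at most $\eps/3$. This proves \eqref{eq:levy}.

Take a countable dense set of points $x^*\in\bbR^d$, and approximate each one by points $x^*_n\in E/a(s_n)$. Extract a subsequence along which $G_n(x_n^*,z^*)$ converges for all these points and all rational $z^*>0$. Let $\overline G(y)$ and $\underline G(y)$ be the upper and lower limits of $G_n(y')$ as $n\to\infty$ and $y'\to y$. These functions are semicontinuous, hence Borel. Applying \eqref{eq:levy} twice, through a point $(x^*_n,z^*)$ with $z<z^*<z'$, gives
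\[
\overline G(x,z)\le\underline G(x,z')\qquad\text{whenever }z<z' .
\]
For fixed $x$, the intervals $(\underline G(x,z),\overline G(x,z))$ are therefore disjoint, and only countably many of them are non-empty. By Lemma~\ref{lem:basic}(ii), $P_{r/2}G_n$ converges everywhere to $P^0_{r/2}\underline G$.
\end{proof}

\section{The limit triple}\label{sec:PF}

For $R\ge1$ set $K_Rg=P^0_{R-1}(g\circ D^0_R)$. By self-similarity, $K_RK_{R'}=K_{RR'}$. Write $\|g\|=\sup|g|/W$. By Lemma~\ref{lem:basic}(i), the submultiplicative function $R\mapsto\|K_RW\|$ is bounded. Hence the limit
\[
\theta_\kappa=-\lim_{R\to\infty}\frac{\log\|K_RW\|}{\log R}\in[0,\infty]
\]
exists.

\begin{proposition}\label{prop:PF}
Suppose that $\theta:=\theta_\kappa<\kappa$. Then $\theta>0$. There are a positive continuous function $h\in\cC$ with $\|h\|<\infty$, and a probability measure $\nu$ with full support and $\nu(W)<\infty$, such that
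\begin{equation}\label{eq:PF}
R^\theta K_Rg-\nu(g)h\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}
The convergence is locally uniform on $\bbY^0$, and uniform over $g\in\cC$ with $g\le W$. Moreover $\nu K_R=R^{-\theta}\nu$, $\ h\circ D^0_r=r^{-\theta}h$ and $P^0_th=h$.
\end{proposition}

\begin{proof}
Fix $R$ so large that $\lambda':=C_0R^{-\kappa}<\lambda:=R^{-\theta}$, and write $K=K_R$ and $B=B_R$. By (A4) and scaling, each measure $K(y,\cdot)$ charges every non-empty open set.

\smallskip\noindent\textit{Step 1: the eigenfunction.}
For $\mu>\lambda$ let $g_\mu=\sum_{n\ge0}\mu^{-n}K^nW\in\cC$. Then
\[
Kg_\mu=\mu(g_\mu-W)\le\mu\big(1-\|g_\mu\|^{-1}\big)g_\mu .
\]
Iterating this gives $\lambda\le\mu(1-\|g_\mu\|^{-1})$, so $\|g_\mu\|\to\infty$ as $\mu\downarrow\lambda$. The function $\tilde g_\mu=g_\mu/\|g_\mu\|$ equals $\mu^{-1}K\tilde g_\mu+W/\|g_\mu\|$. By Lemma~\ref{lem:compact}, it converges locally uniformly along a subsequence to a continuous $h\in\cC$, and $Kh=\lambda h$. By \eqref{eq:LY}, $\lambda\le\lambda'+\sup_Bh$. Hence $h\ne0$, and therefore $h>0$ everywhere.

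Since $W\le W\ind_{B^c}+Ch$, we have $KW\le\lambda'W+Ch$. Consequently
\begin{equation}\label{eq:bdd}
\lambda^{-n}K^nW\le(\lambda'/\lambda)^nW+Ch\le CW\qquad\text{for all }n .
\end{equation}

\smallskip\noindent\textit{Step 2: the eigenmeasure.}
Fix $y_0$ and let $\nu_n=\frac1n\sum_{j<n}\lambda^{-j}K^j(y_0,\cdot)$. Then $\nu_n(W)\le C$ and $\nu_n(h)=h(y_0)$. By \eqref{eq:tight} with $R^k$ in place of $R$, and by \eqref{eq:bdd},
\[
\limsup_n\nu_n\big(W\ind_{B_{R^k}^c}\big)\le CR^{-k(\kappa-\theta)}.
\]
So a subsequence converges to a measure $\nu\ne0$, against all continuous functions $g$ with $\|g\|<\infty$. By Lemma~\ref{lem:basic}(ii), $K$ preserves this class of functions. Hence $\nu K=\lambda\nu$, and $\nu$ has full support. We normalize so that $\nu(1)=\nu(h)=1$.

\smallskip\noindent\textit{Step 3: convergence.}
Let $n_i\to\infty$ and $g_i\in\cC$ with $g_i\le W$. By \eqref{eq:bdd}, Lemma~\ref{lem:compact} and a diagonal extraction, we may assume that for each $j\in\mathbb Z$ the functions $(K/\lambda)^{n_i+j}g_i$ converge locally uniformly to a continuous $f_j\in\cC$. We may also assume that $\nu(g_i)\to m$. Then
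\[
f_{j+1}=\lambda^{-1}Kf_j,\qquad\sup_j\|f_j\|<\infty,\qquad\nu(f_j)=m .
\]
We must show that $f_0=mh$.

Let $M=\sup_j\sup_Bf_j/h$. The functions $(f_j-Mh)^+$ vanish on $B$, so \eqref{eq:tight} gives
\[
\|(f_{j+1}-Mh)^+\|\le(\lambda'/\lambda)\,\|(f_j-Mh)^+\|.
\]
These norms are bounded as $j\to-\infty$, so they are all zero. Thus $f_j\le Mh$ everywhere.

By shifting the index $j$ and extracting again, we obtain a sequence $(f'_j)$ with the same properties and the same $m$, such that $f'_j\le Mh$ and $f_0'(y)=Mh(y)$ at some $y\in B$. Then $K(Mh-f'_{-1})(y)=0$. By continuity $f'_{-1}=Mh$, and so $m=M$. It follows that $\nu(Mh-f_0)=0$, whence $f_0=mh$. This proves \eqref{eq:PF} along the powers of $R$.

\smallskip\noindent\textit{Step 4: conclusion.}
Let $r\ge1$ and $g\in\cC$ with $\|g\|<\infty$. Since $K_r$ commutes with $K$, we have $\nu K_rg=\nu K_r(K/\lambda)^ng\to\nu(g)\,\nu K_rh$. So $\nu K_r=l(r)\nu$, where $l$ is multiplicative. The function $l(r)=\nu P^0_{r-1}1$ is monotone and $l(R)=\lambda$. Hence $l(r)=r^{-\theta}$. Applying Step 3 to $K_rg$, for $r\in[1,R]$, now gives \eqref{eq:PF} in full.

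Taking $g=1$ yields $t^\theta P^0_t1\to h$. The homogeneity of $h$ follows by scaling. Its harmonicity follows from \eqref{eq:bdd} and dominated convergence. Finally, the support condition in (A4) shows that $\bbP_x(Z^0_1>z)>0$ for all $(x,z)$. So $P^0_11<1$ everywhere, and $2^{-\theta}=l(2)<1$.
\end{proof}

\begin{lemma}\label{lem:nogap}
If $\theta_\kappa\ge\kappa$, then $P_t1(y)\le t^{-\kappa+o(1)}$ for every $y\in\bbY$.
\end{lemma}

\begin{proof}
Given $\eps>0$, take $R$ with $\|K_RW\|\le R^{\eps-\kappa}$ and $\max(3,C_0)\le R^\eps$. We claim that, for large $s$,
\[
P_{(R-1)s}W_{Rs}\le3R^{\eps-\kappa}W_s .
\]
Where $\ga{D_{Rs}y}\ge1$, this is \eqref{eq:far}. Elsewhere it follows from Lemma~\ref{lem:basic}(ii) if $z\ge\delta c(s)$. If $z<\delta c(s)$ with $\delta$ small, it follows from monotonicity in $z$. Iterating along $s_j=R^js_0$ gives $P_{s_j}1(y)\le CR^{j(2\eps-\kappa)}$. Since $P_t1$ is non-increasing in $t$, the lemma follows.
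\end{proof}

\section{Universality: proof of Theorem~\ref{thm:gen}}\label{sec:gen}

Take $\kappa\in(\theta_0,\eta)$. Condition (A5) gives $\limsup_RR^{\theta_0}\|K_RW\|>0$. Hence $\theta:=\theta_\kappa\le\theta_0<\kappa$, and Proposition~\ref{prop:PF} applies. In particular $t^\theta P^0_t1\to h$. By \eqref{eq:PF}, $\theta$, $h$ and $\nu$ depend only on the limit triple.

Fix $\theta'\in(\theta,\kappa)$. For $s\le t$ define
\[
v_s=P_{t-s}1,\qquad N(s)=\|v_s\|_s,\qquad m(s)=\inf\{v_s(x,c(s)):\ x\in E,\ |x|\le a(s)\}.
\]
These quantities depend on $t$, but \emph{all constants and thresholds below are independent of $t$}. Fix a continuous $\chi\in\cC$, not identically zero, with $\chi\le\ind_{\{|x|\le1,\,z\ge1\}}$. Then $v_s\ge m(s)\,\chi\circ D_s$ and $m(s)\le3N(s)$.

\subsection{A Harnack inequality at all large scales}

By \eqref{eq:PF} we can fix $R\ge2$ such that
\[
\inf_{|x|\le1}K_R\chi(x,1)>R^{-\theta'}\qquad\text{and}\qquad C_0R^{\theta'-\kappa}\le\tfrac14 .
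\]
Since $v_s=P_{(R-1)s}v_{Rs}$, Lemma~\ref{lem:basic}(ii) shows that, for large $s$ and $t\ge Rs$,
\begin{equation}\label{eq:low}
m(s)\ge R^{-\theta'}m(Rs).
\end{equation}

\begin{lemma}\label{lem:harnack}
For every compact $B\subset\bbY^0$ there is $C_B$ such that $N(s)\le C_B\inf_{D_s^{-1}B}v_s$, for all large $s$ and all $t\ge s$. In particular $N(s)\le C_1m(s)$.
\end{lemma}

\begin{proof}
We first claim that for each $\eps>0$ there is $C_\eps$ such that, for large $s$ and $t\ge R^2s$,
\begin{equation}\label{eq:weakH}
\sup_{D_{Rs}^{-1}B_R}v_{Rs}\le\eps N(R^2s)+C_\eps m(s).
\end{equation}
Suppose not. Then there is a sequence of pairs $(s,t)$, with $s\to\infty$, along which the left side is at least $\eps N(R^2s)$ while $m(s)/N(R^2s)\to0$. By Lemma~\ref{lem:compact}, we may assume that $v_{Rs}/N(R^2s)$ converges at scale $Rs$ to a continuous $g\ge0$, which is not identically zero. Then $v_s/N(R^2s)$ converges at scale $s$ to the positive continuous function $K_Rg$. This contradicts $m(s)/N(R^2s)\to0$.

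Let $Q=N/m$. Combine \eqref{eq:LY}, \eqref{eq:low}, and \eqref{eq:weakH} with $\eps=R^{-2\theta'}/4$. This gives
\[
Q(s)\le\tfrac14Q(Rs)+\tfrac14Q(R^2s)+C\qquad\text{if }R^2s\le t .
\]
If $s\le t<R^2s$, then $P_{R^2s}1\le v_s\le1$, and $P_{R^2s}1$ converges at scale $s$ to $P^0_{R^2}1>0$. So the lemma holds in this range. Downward induction along the scales $R^js$ now shows that $Q\le C_1$.

Finally, let $B$ be compact and $t\ge R^2s$. On $D_s^{-1}B$ we have
\[
v_s\ge m(Rs)\,P_{(R-1)s}(\chi\circ D_{Rs})\ge C^{-1}m(Rs).
\]
We conclude because $N(s)\le CN(Rs)\le CC_1m(Rs)$.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $\gamma_s=v_s(0,c(s))/h(0,1)$. As $s\to\infty$ and $t/s\to\infty$, the function $v_s/\gamma_s$ converges to $h$ at scale $s$, locally uniformly.
\end{lemma}

\begin{proof}
Fix $R'\ge2$. By \eqref{eq:low} and Lemma~\ref{lem:harnack}, $N(RR's)\le CN(R's)$. So Lemma~\ref{lem:compact} applies: along a subsequence, $v_{R's}/N(R's)$ converges at scale $R's$ to a continuous $g\in\cC$ with $\chi/C_1\le g\le W$. Then $v_s/N(R's)$ converges at scale $s$ to $K_{R'}g$.

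We have $\nu(g)\ge\nu(\chi)/C_1>0$. By \eqref{eq:PF}, the function $K_{R'}g/K_{R'}g(0,1)$ therefore tends to $h/h(0,1)$ as $R'\to\infty$, locally uniformly and uniformly over such $g$. Since $R'$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Transfer to a fixed starting point}

Fix $s_0$ large. Put $s_j=R^js_0$, $y_0=(0,c(s_0))$ and $\phi(t)=P_t1(y_0)$. For $s_0$ large enough, $P_{s_0}(\chi\circ D_{s_0})(y_0)>0$. Hence $\phi(t)=P_{s_0}v_{s_0}(y_0)\ge C^{-1}m(s_0)>0$. It follows that, for $t\ge s_0$,
\begin{equation}\label{eq:dom}
P_t1(y)\le N(s_0)\,P_{s_0}W_{s_0}(y)\le C\,W_{s_0}(y)\,\phi(t).
\end{equation}

\begin{lemma}\label{lem:transfer}
Consider a sequence of triples $(j,t,F)$ with $j\to\infty$, $t\ge s_j$ and $\|F\|_{s_j}\le Cm(s_j)$. Suppose that $F/m(s_j)$ converges to $0$ at scale $s_j$, locally uniformly. Then $P_{s_j}F(y)=o(\phi(t))$ for every $y\in\bbY$.
\end{lemma}

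\begin{proof}
Fix $y$ and let $w_i=m(s_i)P_{s_i}W_{s_i}(y)$ for $i\le j$. Split $W=W\ind_{B_R^c}+W\ind_{B_R}$ at scale $s_{i+1}$. For the first part we use \eqref{eq:tight} and \eqref{eq:low}. For the second we use Lemma~\ref{lem:harnack}. We obtain
\[
w_{i+1}\le C_0R^{\theta'-\kappa}w_i+C\,P_{s_{i+1}}v_{s_{i+1}}(y)\le\tfrac14w_i+C\,P_t1(y).
\]
With \eqref{eq:dom} and $w_0\le C\phi(t)$, this gives $w_i\le C\phi(t)$ for all $i\le j$.

Now fix $k$ and let $B=B_{R^k}$. For large $j$, \eqref{eq:tight} and \eqref{eq:low} give
\[
|P_{s_j}F(y)|\le\frac{\sup_{D_{s_j}^{-1}B}|F|}{m(s_j)}\,w_j+C\,R^{-k(\kappa-\theta')}\,w_{j-k}.
\]
We divide by $\phi(t)$, let $j\to\infty$, and then let $k\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

\textit{Ratio limit.}
By Lemma~\ref{lem:harnack}, $\gamma_s$, $m(s)$ and $N(s)$ are comparable. By Lemma~\ref{lem:shape}, we may therefore apply Lemma~\ref{lem:transfer} to $F=v_{s_j}-\gamma_{s_j}h\circ D_{s_j}$. Put $h_j=P_{s_j}(h\circ D_{s_j})$, which does not depend on $t$. We obtain
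\begin{equation}\label{eq:main}
P_t1(y)=\gamma_{s_j}h_j(y)+o(\phi(t))\qquad\text{as }j\to\infty\text{ and }t/s_j\to\infty .
\end{equation}
For $y=y_0$ this says that $\gamma_{s_j}h_j(y_0)\sim\phi(t)$. By \eqref{eq:dom}, the ratio $P_t1(y)/\phi(t)$ is bounded. So for each $\eps>0$ there is $j$ such that, for all large $t$,
\[
\Big|\frac{P_t1(y)}{\phi(t)}-\frac{h_j(y)}{h_j(y_0)}\Big|\le\eps .
\]
Hence $\cV(y)=\lim_{t\to\infty}P_t1(y)/\phi(t)$ exists, and $\cV\in\cC$.

\smallskip\noindent\textit{Regular variation and conditional limit.}
Let $r\ge1$, and let $g\in\cC$ be continuous with $g\le1$. Set
\[
F=P_{rt-s}(g\circ D_{rt})-r^{-\theta}\nu(g)\,v_s,\qquad\text{so that }|F|\le v_s .
\]
Suppose first that $t/s$ stays in a compact subset of $(1,\infty)$. By Lemma~\ref{lem:basic}(ii), at scale $s$ the functions $P_{rt-s}(g\circ D_{rt})$ and $v_s$ then differ from $K_{rt/s}g$ and $K_{t/s}1$ by $o(1)$, locally uniformly. We can thus choose $s=s_{j(t)}\to\infty$, with $t/s\to\infty$ so slowly that these differences are $o((t/s)^{-\theta})$. By \eqref{eq:PF}, $m(s)$ is then of order $(t/s)^{-\theta}$, and $F/m(s)\to0$ locally uniformly. Lemma~\ref{lem:transfer} gives
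\[
P_{rt}(g\circ D_{rt})(y)=r^{-\theta}\nu(g)\,P_t1(y)+o(\phi(t)).
\]
With $g=1$ and $y=y_0$, this shows that $\phi(t)=\varsigma(t)t^{-\theta}$ with $\varsigma$ slowly varying. This proves (i).

With $r=1$, it proves (iii) for bounded continuous $g\in\cC$. Linear combinations of such functions include the constants and approximate every compactly supported continuous function uniformly. So (iii) holds for all bounded continuous $g$.

\smallskip\noindent\textit{Properties of $\cV$.}
For $r\ge1$, divide the identity $P_{t+r}1=P_rP_t1$ by $\phi(t)$. By \eqref{eq:dom}, (A2) and dominated convergence, $P_r\cV=\cV$. For $r<1$ we then have $P_r\cV=P_{r+1}\cV=\cV$.

Finally, fix $x$ and let $z\to\infty$ with $z/c(t)\to0$. Choose $j=j(z)$ so that $z/c(s_j)$ stays in a compact subset of $(0,\infty)$. By Lemma~\ref{lem:shape} and by \eqref{eq:main} at $y_0$,
\[
P_{t-s_j}1(x,z)\sim\phi(t)A(z),\qquad\text{where }A(z)=h(0,z/c(s_j))/h_j(y_0).
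\]
Since $\phi(t+s_j)\sim\phi(t)$, we also have $P_t1(x,z)\sim\phi(t)A(z)$. Letting $t\to\infty$ first shows that $\cV(x,z)\sim A(z)$ as $z\to\infty$. This gives the positivity and the joint asymptotics in (ii). For fixed $u>0$ we may use the same $j$ for $z$ and $uz$. Hence
\[
\cV(x,uz)/\cV(x,z)\to h(0,u)/h(0,1)=u^{\theta/H'} .
\]
The proof of Theorem~\ref{thm:gen} is complete. \qed

\section{Processes with a recurrent point: proof of Theorem~\ref{thm:rec}}\label{sec:rec}

We shall use the following support property; see \cite{Simon01} and \cite[\S1]{AD}. Consider a real L\'evy process which has unbounded variation, or whose L\'evy measure charges both $(0,\delta)$ and $(-\delta,0)$ for every $\delta>0$. On any bounded time interval, it stays within any given distance of $0$ with positive probability. These hypotheses are unchanged by adding a drift. So the process also follows any continuous piecewise linear path from $0$, to any given accuracy, with positive probability.

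\subsection{The limit on the local time scale}

By Assumption~\ref{as:rec}(i)--(ii), the L\'evy measure of $(\tau^0,Z^0)$ is the projection of $\Lambda$. We may therefore obtain its jumps from a Poisson point process $(r_s,y_s,m_s)_{s\ge0}$ with intensity $\Lambda$. Set
\[
S^0_t=\sup_{s\le t}\max\big(Z^0_s,\ Z^0_{s-}+m_s\big).
\]
The measure $\Lambda$ is homogeneous, because $b$ and $c$ are regularly varying. So $(Z^0,S^0)$ is a self-similar Markov triple with $d=0$ and $H'=1/\alpha$. We claim that
\begin{equation}\label{eq:triple}
\big(\tau_t/b(t),\,Z_t/c(t),\,S_t/c(t)\big)\longrightarrow(\tau^0_1,Z^0_1,S^0_1)\quad\text{in law}.
\end{equation}

Call an excursion large if one of its three rescaled marks exceeds $\delta$ in absolute value. By Assumption~\ref{as:rec}(ii), the Poisson process of large excursions converges in law. Removing these excursions from $(\tau,Z)$ leaves an independent L\'evy process. Dividing characteristic functions shows that it converges at time $1$, hence in the Skorokhod topology. The times of the large excursions are a.s.\ continuity times of its limit. So \eqref{eq:triple} holds if we ignore, in $S$ and in $S^0$, the maxima of the excursions that are not large. Doing so changes the rescaled supremum by at most $\delta$, and the claim follows.

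This proves (A1). Condition (A3) is empty. Condition (A2) holds for every $\eta<1$, since in a domain of attraction the moments of $Z_t/c(t)$ of order less than $\alpha$ are bounded \cite[Lem.~5.2.2]{IL}.

In (A4), only the support condition needs a proof. With positive probability, no mark $m_s$ exceeds $\delta$ during $[0,1]$. Given this event, $Z^0$ is a L\'evy process whose L\'evy measure differs from the stable one by a finite measure, so the support property applies. Given $z,z'>0$, it stays within $\delta$ of the path $s\mapsto(z-z')s$ with positive probability. In that case $S^0_1\le(z-z')^+ +2\delta$, which is less than $z$ for small $\delta$.

\subsection{Identification of the exponent}

Let $\psi(p)$ be the left side of \eqref{eq:root} minus the right side. For $p\in(0,\alpha)$ let $g_p(z)=(z^+)^p$. On $(0,\infty)$, the generator of $-Z^0$ maps $g_p$ to
\[
\pi^{-1}\Gamma(1+p)\Gamma(\alpha-p)\sin(\pi(p-\alpha\rho))\,z^{p-\alpha}.
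\]
This is the Lamperti exponent of the killed stable process; see \cite{CC} and \cite[Ch.~5]{KP}. For $\alpha=2$ it equals $p(p-1)z^{p-2}$.

The process $Y=z-Z^0$ is killed at $T^0=\inf\{s:S^0_s\ge z\}$. Compared with the killed stable process, it is also killed at every point of the Poisson process such that $y_s<Y_{s-}\le m_s$. By the homogeneity of $\Lambda$, its generator therefore maps $g_p$ to $\psi(p)z^{p-\alpha}$. Apply It\^o's formula until $Y$ goes below $\delta$, and let $\delta\to0$. Since $\sup_{s\le t}|Z^0_s|^p$ is integrable, we get
\begin{equation}\label{eq:ito}
P^0_tg_p(z)=z^p+\psi(p)\,\bbE\int_0^{t\wedge T^0}Y_s^{p-\alpha}\,\dd s .
\end{equation}

\textit{Suppose that $\psi(p)=0$.} Then $\bbE[(1-Z^0_t)^p;S^0_t<1]=1$ for all $t$. So (A5) holds with $\theta_0=p/\alpha$ and any $\eta\in(p/\alpha,1)$, and Theorem~\ref{thm:gen} applies to $(Z,S)$. Call its exponent $\vartheta$. We have $K_Rg_p=R^{-p/\alpha}g_p$, and comparing with \eqref{eq:PF} gives $\vartheta=p/\alpha$. Since $\vartheta$ is the decay exponent of $\bbP(S_t^0<1)$, the root is unique.

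\textit{Suppose that $\psi$ has no root in $(0,\alpha)$.} If $\theta_\kappa<\kappa$ for some $\kappa<1$, then Proposition~\ref{prop:PF} shows that $g_p$ is harmonic for $p=\alpha\theta_\kappa\in(0,\alpha)$. This contradicts \eqref{eq:ito}. Hence Lemma~\ref{lem:nogap} applies for all $\kappa<1$, and
\begin{equation}\label{eq:noroot}
\bbP(S_t<z)\le t^{-1+o(1)} .
\end{equation}

We now prove item (ii). The left side of \eqref{eq:root} is negative on $(0,\alpha\rho)$, because $\alpha\rho\le1$, and it vanishes at $\alpha\rho$. The right side is non-negative. By homogeneity, it vanishes exactly when $m=y^+$ $\Lambda$-a.e. This gives the first two assertions, and shows that $\psi(\alpha\rho)\le0$.

Writing the generator as an integral against $\Lambda$, we see that
\[
\psi(p)=\int(1-y)^p\,\ind_{\{y<-1,\ m<1\}}\,\dd\Lambda+O(1)\qquad\text{as }p\uparrow\alpha .
\]
If $\Lambda(y<0,m=0)>0$, then $\Lambda(\dd y;\,m=0)$ is a positive multiple of $|y|^{-1-\alpha}\dd y$ on $(-\infty,0)$. So $\psi(p)\to+\infty$ as $p\uparrow\alpha$, and the continuous function $\psi$ has a root.

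\subsection{Return to real time}

Let $q=1/b(t)$, so that $t\Phi(q)$ converges to a positive constant. Put $G_q(z)=\bbP(T_z>e(q))$. Apply the compensation formula to the excursion that straddles $e$, as in \cite[Prop.~4.2]{BBT}, whose proof uses no sign condition. For $u\in(0,\infty]$ this gives
\begin{equation}\label{eq:comp}
\bbP(T_z>e,\ e\le\tau_u)=\Phi(q)\int_0^u\bbE\big[\e^{-q\tau_s}F_q(z-Z_s);\,S_s<z\big]\,\dd s,
\end{equation}
where $F_q(y)=\bbP(\fM^*_q<y)$.

In particular, $G_q(z)\le\bbP(S_t<z)+\Phi(q)\int_0^t\bbP(S_s<z)\,\dd s$. If there is no root, then \eqref{eq:noroot} gives $\bbP(T_z>b(t))\le CG_q(z)\le t^{-1+o(1)}$. This proves item (iii).

Now suppose that there is a root $p$. Let $\cV$, $\nu$ and $\phi$ be given by Theorem~\ref{thm:gen} and its proof for $(Z,S)$. Thus $\phi$ is regularly varying with index $-\vartheta$, where $\vartheta=p/\alpha<1$. The measure $\nu$ has no atoms, since it is proportional to $\nu K_2$.

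Use \eqref{eq:comp} with $u=\infty$, together with \eqref{eq:triple}, Assumption~\ref{as:rec}(iii) and dominated convergence. We find that $G_q(c(t)y)$ converges, for every $y>0$, to a non-decreasing function $G(y)$.

Next, the Markov property at time $\tau_u$ gives
\[
G_q(z)=\bbE\big[\e^{-q\tau_u}G_q(z-Z_u);\,S_u<z\big]+\bbP(T_z>e,\ e\le\tau_u).
\]
Removing the factor $\e^{-q\tau_u}$ increases the first term by at most $\bbP(S_u<z,\,e\le\tau_u)$, which is at most the second term. Take $u=\eps t$. By \eqref{eq:comp} and Karamata's theorem, for large $t$,
\[
\Big|G_q(z)-\bbE\big[G_q(z-Z_{\eps t});\,S_{\eps t}<z\big]\Big|\le\Phi(q)\int_0^{\eps t}\bbP(S_s<z)\,\dd s\le C_z\,\eps^{1-\vartheta}\phi(t).
\]
The functions $G_q$ are monotone and $\nu$ has no atoms. So Theorem~\ref{thm:gen}(iii) shows that the expectation on the left equals
\[
\big(\cV(z)A_\eps+o(1)\big)\phi(t),\qquad\text{where }A_\eps=\eps^{-\vartheta}\int G(\eps^{1/\alpha}y)\,\nu(\dd y).
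\]
Letting $\eps\to0$, we conclude that $A_\eps$ has a finite limit $A$, and that $G_q(z)/\phi(t)\to A\,\cV(z)$ for all $z$.

To see that $A>0$, note that $G_q(z)\ge\bbP(S_{2t}<z,\ e<\tau_{2t}-\tau_t)$. The same argument shows that this probability, divided by $\phi(t)$, tends to
\[
\cV(z)\int\bbE\big[1-\e^{-\tau^0_1};\,S^0_1<y\big]\,\nu(\dd y),
\]
and the integral is positive.

Finally we apply the Tauberian and monotone density theorems \cite[Thms.~1.7.1 and 1.7.2]{BGT}. With $\theta=\beta\vartheta$, and $b^{-1}$ an asymptotic inverse of $b$, they give
\[
\bbP(T_z>t)=\big(\cV(z)+o(1)\big)\,\frac{A}{\Gamma(1-\theta)}\,\phi\big(b^{-1}(t)\big).
\]
This is item (i). The properties of $\cV$ come from Theorem~\ref{thm:gen}(ii). \qed

\section{Asymptotically stable processes: proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Let $f^0(x)=c_+(x^+)^\gamma-c_-(x^-)^\gamma$. This is an increasing homeomorphism of $\bbR$. The limit triple consists of $X^0$, $Z^0_t=\int_0^tf^0(X^0_s)\dd s$ and $S^0_t=\sup_{s\le t}Z_s^0$, with $H=1/\alpha$ and $H'=1+\gamma/\alpha$. We check Assumption~\ref{as:gen}. Condition (A3) is part of the hypothesis.

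\smallskip\noindent\textit{Conditions (A1) and (A2).}
Since $\gamma>0$ and $f$ is locally bounded, $f(a(t)\,\cdot)/f_0(a(t))\to f^0$ locally uniformly on $\bbR$. So (A1) follows from the continuous mapping theorem.

Let $\Xi=\sup_{s\le t}|X_s|/a(t)$. Potter's bound gives $|\zeta_t|/c(t)\le C(1+\Xi)^{\gamma+\alpha}$. Hence $\ga{D_t(X_t,\zeta_t)}\le C(1+\Xi)^\alpha$, and (A2) holds for every $\eta<1$.

\smallskip\noindent\textit{Condition (A4).}
Suppose first that $\alpha<2$. Work on the event that $X^0$ has a jump of modulus larger than $\delta$ in $[0,1]$, and pick one such jump at random. Condition on its size $\Delta$ and on the path $X'$ obtained by removing it. Its time $U$ is then uniform on $[0,1]$. The value $X^0_1$ does not depend on $U$, whereas
\[
Z^0_1=\int_0^Uf^0(X'_s)\,\dd s+\int_U^1f^0(X'_s+\Delta)\,\dd s
\]
is strictly monotone in $U$. Letting $\delta\to0$ shows that $Z^0_1$ has no atoms given $X^0_1$.

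For $\alpha=2$, write $X^0_s=X'_s+\mathcal N\,s(1-s)$, where $\mathcal N$ is a non-degenerate Gaussian variable independent of $X'$. Again $X_1^0$ does not depend on $\mathcal N$, and $Z_1^0$ is strictly monotone in $\mathcal N$.

For the support condition, let $(x,z)$ and $(x',z')$ be in $\bbY^0$. Consider a piecewise linear path which moves quickly from $x$ to the level where $f^0=z-z'$, stays there, and moves quickly to $x'$ just before time $1$. By the support property recalled in Section~\ref{sec:rec}, $X^0$ stays close to this path with positive probability. In that case $S^0_1<z$, and $(X^0_1,z-Z^0_1)$ is close to $(x',z')$. The small-time condition holds because $f^0$ is locally bounded.

\smallskip\noindent\textit{Condition (A5).}
Started from $-1$, the process $X^0$ stays negative until time $t$ with probability of order $t^{-\varrho}$ \cite[Ch.~VIII, Prop.~2]{Bertoin}. On this event $S^0_t=0$. So (A5) holds with $\theta_0=\varrho$ and any $\eta\in(\varrho,1)$, and $\theta\le\varrho$. Multiplying $f^0$ by a constant only changes the level $z$. Hence $\theta$ depends on $c_\pm$ only through their ratio.

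\smallskip\noindent\textit{L\'evy processes.}
For these, the functional limit theorem follows from the convergence of $X_t/a(t)$. The moment bound follows from \cite[Lem.~5.2.2]{IL} and Etemadi's maximal inequality. The local limit theorems of Gnedenko and Prokhorov \cite[Ch.~4]{IL} show that, along the multiples of a fixed time, the law of $X_t$ is approximated in total variation by the rescaled stable density, on $\mathbb Z$ or on $\bbR$ respectively. Translations act continuously on this density in $L^1$. The distance in (A3) is also non-increasing in $t$. So (A3) holds. \qed

\end{document}
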